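\documentclass[a4paper,USenglish,numberwithinsect]{lipics-v2019}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\cp}{\mathit{cap}}
\newcommand{\sw}{\mathit{switch}}
\newcommand{\tr}{\mathit{trim}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\Leg}{\mathsf{Leg}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Descend}{\mathsf{Descend}}
\newcommand{\Ascend}{\mathsf{Ascend}}

\nolinenumbers
\hideLIPIcs

\title{Parity Games: Binary Search in Place of Lehtinen's Registers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
	Lehtinen (2018) solves a parity game with $n$ nodes and $d$ priorities by giving a player $k\leq 1+\log n$ registers that store priorities.
	Her algorithm and its refinements in effect enumerate the contents of the registers, and pay for this a factor of about $(d/k)^k$.
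	The polynomial-time algorithms announced in 2026 avoid this factor, but their best published exponent is about $40$.

	We show that the enumeration can be replaced by binary search.
	Given a number $k$ of registers that suffices for both players, we compute the winning regions of a game with $m$ edges
	in time $m\cdot n^{4+\varepsilon}\cdot(\log d)^{O(k/\varepsilon^2)}$, for every $\varepsilon\in(0,1]$.
	This is $m\cdot n^{4+o(1)}$ whenever $k=o(\log n/\log\log d)$, that is, in the whole range of $k$ up to a doubly logarithmic factor.
	The algorithm is deterministic and elementary, and it does not use the polynomial-time algorithms.
\end{abstract}

\section{Introduction}

	Many questions about logics and automata on infinite objects end with the task of solving a parity game.
	The best known example is model checking for the modal $\mu$-calculus, which is equivalent to this task~\cite{EJS01}.
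	Throughout the paper, $n$ is the number of nodes of a game, $m$ is the number of its edges, and $d$ bounds its priorities.

	The first quasi-polynomial algorithm was found by Calude, Jain, Khoussainov, Li, and Stephan~\cite{calude}, and several others followed~\cite{succinct,Lehtinen,ZielonkaParys}.
	In November 2026, a preprint by OpenAI~\cite{openai-lp} (see also Fearnley~\cite{Fearnley}) gave a polynomial-time algorithm for mean-payoff games, and thus for parity games.
	The degree of the polynomial is very high.
	The best published bound that we know is $O(m+n^{40}(d+1))$ arithmetic operations; it was derived by Comin~\cite{Comin} from a search procedure of Hajiaghayi and Mittal.
	The question is therefore which parity games can be solved in polynomial time \emph{of a small degree}.

	A natural measure of the difficulty of a game comes from Lehtinen's algorithm~\cite{Lehtinen}.
	There, a player proves that she wins with the help of registers that store priorities.
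	The number $k$ of registers that she needs, called the \emph{register index}, never exceeds $1+\log n$.
	Parys~\cite{another-view} expressed this algorithm by a separating automaton, and lowered its running time to $n^{O(\log n)}$.
	Daviaud, Jurdziński, and Thejaswini~\cite{strahler} identified the register index with the Strahler number of a tree describing a winning strategy,
	and reached time $n^{O(1)}\cdot(d/2k)^k$.
	A factor of the latter kind cannot be avoided by algorithms that traverse a universal tree:
	this follows from the lower bound of Czerwiński et al.~\cite{lower-bound}, applied to trees with $2^{k-1}$ leaves.
	When $d$ is comparable with $n$, we thus had to choose between an exponent that grows with $k$ and an exponent of about $40$.

	In this paper we replace the factor $(d/2k)^k$ by $(\log d)^{O(k)}$, while keeping the polynomial small.
	For every $\varepsilon\in(0,1]$, if $k$ registers suffice for both players, we find the winning regions in time
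	\begin{align*}
		m\cdot n^{4+\varepsilon}\cdot(\log d)^{O(k/\varepsilon^2)}\,.
	\end{align*}
	In particular, the time is $m\cdot n^{4+o(1)}$ whenever $k\cdot\log\log d=o(\log n)$.
	For comparison, the bound of Daviaud et al.\ is polynomial for $k\cdot\log(d/k)=O(\log n)$.
	For $d=n$, their condition allows a constant number of registers, and ours allows $o(\log n/\log\log n)$ of them, out of the $1+\log n$ that may ever be needed.

	This falls short of a small exponent for all games: when $k$ is close to $\log n$, our bound is $n^{O(\log\log d)}$.
	Moreover, our algorithm takes $k$ as a part of its input, and it returns winning regions but not strategies.
	We come back to these points in Remark~\ref{rem:limits}.

	Let us describe the idea.
	A tree of Strahler number $k$ consists of a path and of subtrees hanging from it, which we call \emph{legs}, and which have smaller Strahler numbers.
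	One register serves to remember the height at which the current leg hangs.
	It is tempting to find this height by binary search.
	There can be almost $n$ legs, however, and their heights interleave with those of the opponent's legs, so we cannot afford a nested search for each of them.
	We overcome this in two steps.
	First, we record the progress of a player along her path by a single number per node, which allows us to treat her legs one after another.
	Second, we use a binary search that tolerates wrong answers on a few intervals of priorities, namely on those that contain a large part of the opponent's tree.
	In effect, a factor $\log d$ is paid only when the Strahler number drops, or when the number of nodes still to be treated drops by a much larger factor.

	Some ingredients come from earlier work.
	Our certificates are a form of progress measures~\cite{progress-measure,succinct}.
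	Recursive calls that are only required to be correct on small winning sets of both players were introduced by Parys~\cite{ZielonkaParys}
	and developed by Lehtinen, Parys, Schewe, and Wojtczak~\cite{LPSW};
	the quasi-polynomial algorithm for mean-payoff games~\cite{openai-qp} uses this idea with numerical lower and upper witnesses.
	A binary search on priorities that divides the graph between the two halves is known for one-player games~\cite{Tarjan,KKV}.

	Section~\ref{sec:prelim} contains definitions and the main theorem.
	Section~\ref{sec:witnesses} generalizes the theorem to a statement that can be proved by induction.
	Sections~\ref{sec:operations} and~\ref{sec:search} prepare the tools, Section~\ref{sec:lift} presents the algorithm, and Section~\ref{sec:time} bounds its running time.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Parity Games.}

	A \emph{game graph} has a set $V$ of $n$ nodes, each owned by one of two players, Even and Odd, and a set $E\subseteq V\times\set{1,\dots,d}\times V$ of $m$ edges.
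	The middle component of an edge is its \emph{priority}.
	(If priorities are given on nodes, we copy them to outgoing edges.)
	Every node has an outgoing edge, and we assume that $d$ is even and at least $4$.
	The players build an infinite path, in which every edge is chosen by the owner of its source.
	A positive integer is \emph{good for Even} if it is even, and \emph{good for Odd} if it is odd.
	The path is won by the player for whom the greatest priority seen infinitely often is good.
	By positional determinacy~\cite{EJ91,Mos91}, $V$ splits into two \emph{winning regions},
	and each player can fix one outgoing edge in each of her nodes so as to win from her whole region.

	We write $P$ for any of the two players, and $Q$ for the other one.
	Logarithms are binary, and time is measured on a unit-cost RAM.

\subparagraph{Trees and Certificates.}

	A \emph{$P$-tree} on a finite set $S$ consists of a linear order $<$ on $S$ and of \emph{heights} $H(u,v)=H(v,u)\in\set{1,\dots,d+1}$,
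	given for all $u\neq v$ and good for $P$, such that
	\begin{align*}
		H(u,w)=\max(H(u,v),H(v,w))\qquad\mbox{whenever }u<v<w\,.
	\end{align*}
	We also put $H(v,v)=0$.
	This describes an ordered tree with leaves $S$, in which $H(u,v)$ is the height of the lowest common ancestor of $u$ and $v$.
	The subtrees of the root are obtained by cutting $S$ between all consecutive elements for which $H$ is maximal.
	Every subset of $S$ inherits a $P$-tree.

	An edge $(u,p,v)$ with $u,v\in S$ \emph{respects} a $P$-tree on $S$ if either
	\begin{itemize}
	\item	$p$ is good for $P$, and we have $v<u$ or $p\geq H(u,v)$; or
	\item	$p$ is good for $Q$, and we have $v<u$ and $p<H(u,v)$.
	\end{itemize}
	A \emph{frame} of $P$ consists of a set of nodes $S$, a $P$-tree on $S$, and a set of edges:
	one outgoing edge for every node of $P$ in $S$, and all outgoing edges for every node of $Q$ in $S$.
	We identify a frame with its set of nodes, and we treat its subsets as frames, with the inherited tree and with the edges that start in them.
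	An edge of a frame is \emph{inner} if it ends in the frame and respects its tree.
	A \emph{certificate} is a frame all of whose edges are inner.
	The following fact is standard.

	\begin{lemma}\label{lem:certificate}
		A player wins from all nodes of her certificate, and she has a certificate on her whole winning region.
	\end{lemma}

	\begin{proof}
		Consider a closed walk along edges of a certificate of $P$.
		If it visits a single node, all its priorities are good for $P$.
		Otherwise, let $h$ be the greatest height between its nodes.
		Some edge $(u,p,v)$ of the walk has $u<v$ and $H(u,v)=h$, so $p$ is good for $P$ and $p\geq h$.
		All priorities on the walk that are good for $Q$ are smaller than $h$.
		This gives the first claim.

		For the second claim, take the graph of a positional winning strategy of $P$ on her region.
		If it has no priority good for $Q$, we order the nodes arbitrarily, and let all heights be the least number good for $P$.
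		Otherwise, let $p$ be its greatest priority good for $Q$.
		Take the strongly connected components with respect to edges of priority at most $p$, and order them so that such edges never lead to a later component.
		No edge of priority $p$ stays inside a component, because the strategy is winning.
		We obtain trees on the components by induction on $p$, and we put height $p+1$ between different components.
	\end{proof}

\subparagraph{Strahler Numbers.}

	The \emph{Strahler number} of a tree with one leaf is $1$, and that of the empty tree is $0$.
	For a larger tree, let $i$ be the greatest Strahler number of a subtree of the root;
	the Strahler number of the tree is $i+1$ if at least two of these subtrees reach $i$, and $i$ otherwise.
	It is at most $1+\log|S|$ for a nonempty set of leaves $S$, and it does not grow when we pass to a subset of $S$.
	The \emph{Strahler number of a game} is the least $k$ such that both winning regions have certificates of Strahler number at most $k$.

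	Daviaud et al.~\cite{strahler} prove that the number of registers needed by a player
	equals the least Strahler number of a tree that carries a progress measure for her winning region.
	A progress measure may send many nodes to the same place in the tree, and giving every node its own leaf increases the Strahler number by at most one.
	Thus, if $k$ registers suffice for both players, the game has Strahler number at most $k+O(1)$.
	From now on we speak only about Strahler numbers.

	\begin{theorem}\label{thm:main}
		There is a deterministic algorithm that, given a game graph and integers $k,s\geq 1$, computes in time
		\begin{align*}
			m\cdot n^{4+14/s}\cdot(\log d)^{O(s^2k)}
		\end{align*}
		a set of nodes that contains every certificate of Even with Strahler number at most $k$, and is disjoint from every certificate of Odd with Strahler number at most $k$.
		In particular, if the game has Strahler number at most $k$, this set is the winning region of Even.
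	\end{theorem}

	\begin{corollary}
		Given a bound $k=o(\log n/\log\log d)$ on the Strahler number of a game, its winning regions can be computed in time $m\cdot n^{4+o(1)}$.
	\end{corollary}

	\begin{proof}
		Let $\rho=k\log\log d/\log n$, and take $s=\ceil{\rho^{-1/3}}$.
		The time is $m\cdot n^{4+O(\rho^{1/3})}$.
	\end{proof}

\section{Instances and Witnesses}\label{sec:witnesses}

	In recursive calls we look at a part of a certificate, and this part has edges leading outside of it.
	For this reason we allow one of the players to leave the game and to collect a reward.

	A \emph{level} of $P$ is either $0$ or a number in $\set{1,\dots,d+2}$ that is good for $P$.
	We write $\top_P$ for the greatest level of $P$; no height in a $P$-tree exceeds it.
	A \emph{$P$-vector} assigns a level of $P$ to every node.
	Inequalities and maxima of functions on nodes are understood pointwise.

	\begin{definition}
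		A \emph{$P$-instance} is obtained by taking a subset of nodes of the game graph together with all their outgoing edges,
		removing the targets of some edges (including all targets outside of the subset), and giving every edge a \emph{value}, which is a level of $P$.
		Edges without a target are \emph{dangling}.
		The \emph{size} of an instance is the number of its edges.
	\end{definition}

	Intuitively, whenever an edge is taken, $P$ may stop the play and collect the value of this edge, and on a dangling edge she has to do so.
	Edges keep their identity when they lose their targets, so frames make sense in instances.
	A dangling edge is never inner.

\subparagraph{Marks and Legs.}

	A frame $W$ is \emph{marked} if its tree is extended to $W\cup\set{c}$, where the \emph{mark} $c$ is a new element, not a node.
	A node $v\in W$ is \emph{left} if $v<c$, and \emph{right} otherwise, and we put $\mu(v)=H(c,v)$.
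	The function $\mu$ is non-increasing on left nodes and non-decreasing on right nodes.
	The \emph{legs} of $W$ are the maximal subtrees that do not contain the mark.
	A leg is an interval lying on one side of the mark, and $\mu$ is constant on it.
	For all $u,v\in W$ we have
	\begin{align}
		H(u,v)\leq\max(\mu(u),\mu(v))\,,\quad\mbox{with equality exactly when $u,v$ are in different legs.}\label{eq:legs}
	\end{align}
	A subset of $W$ inherits the mark, and its legs are its nonempty intersections with the legs of $W$.

	\begin{lemma}\label{lem:mark}
		Let $W$ be a frame of $P$ with Strahler number at most $i$, where $i\geq 2$, and with heights at most $h$, where $h$ is a positive level of $P$.
		Then $W$ can be marked so that $\mu\leq h$ and all legs have Strahler number at most $i-1$.
	\end{lemma}

	\begin{proof}
		We may assume that $W$ is nonempty.
		Go from the root to a leaf $w$, always choosing a subtree with the greatest Strahler number.
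		All subtrees that were not chosen have Strahler number at most $i-1$.
		Put the mark just before $w$, let $H(c,w)$ be the least number good for $P$, and let $H(c,v)=H(w,v)$ for $v\neq w$.
		The legs are $\set{w}$ and the subtrees that were not chosen.
	\end{proof}

	For a marked frame and an integer $b\geq 1$, we put $\cp_b(v)=b$ if $v$ is left, and $\cp_b(v)=\max(b,\mu(v))$ if $v$ is right.
	Notice that $\cp_1\leq\mu$.
	If $v$ is right and $\cp_b(u)<\mu(v)$, then $u$ lies in an earlier leg than $v$.
	Together with~\eqref{eq:legs}, this gives the following property of marked frames.
	\begin{description}
	\item[($\star$)]	If $(u,p,v)$ is an inner edge, $v$ is right, and $\cp_b(u)<\mu(v)$, then $p$ is good for the owner of the frame, and $p\geq\mu(v)$.
	\end{description}

	\begin{definition}\label{def:witness}
		Consider a $P$-instance, a positive level $h$ of $P$, and an integer $b\geq 1$.
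		\begin{itemize}
		\item	A \emph{lower witness of level $h$} is a frame of $P$ with all heights at most $h$, in which every edge is inner or has value at least $h$.
			If it is marked, we also require that $\mu\leq h$.
		\item	An \emph{upper witness of base $b$} is a marked frame of $Q$ in which every edge is inner or dangling,
			and every edge starting in a node $u$ has value smaller than $\cp_b(u)$.
		\end{itemize}
	\end{definition}

	A lower witness shows that $P$ can win or collect at least $h$, and an upper witness limits what she can achieve.
	Our task is to compute a vector that lies between all simple witnesses of the two kinds.
	We fix the number $s$ from Theorem~\ref{thm:main}, and we put
	\begin{align*}
		\lambda=4\ceil{\log d}\,,\qquad K=\lambda^s\,,\qquad\Gamma=2\lambda K\,,\qquad\gamma=2+1/s\,.
	\end{align*}

	\begin{lemma}\label{lem:lift}
		There is a procedure $\Lift(I;i,\kappa;j,\kappa')$ that takes a $P$-instance $I$, integers $i,j,\kappa'\geq 1$, and an integer $\kappa$, and returns a $P$-vector $x$ such that
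		\begin{enumerate}
		\item	$x\geq h$ on every lower witness of level $h$ that has fewer than $K^\kappa$ nodes and Strahler number at most $i$, and
		\item	$x<\cp_b$ on every upper witness of base $b$ that has fewer than $K^{\kappa'}$ nodes and whose legs have Strahler number at most $j$.
		\end{enumerate}
		If $I$ has size $N$ and $\kappa\geq 1$, the procedure works in time $O\big(N\cdot\Gamma^{(s+3)(i+j)+\gamma(\kappa+\kappa')}\big)$.
	\end{lemma}

	Theorem~\ref{thm:main} follows easily.
	Let $I$ be the game graph, seen as an instance of Even with all values $0$, let $\kappa=\floor{\log_K n}+1$, and let $x=\Lift(I;k,\kappa;k,\kappa)$.
	A certificate of Even is a lower witness of level $d+2$.
	A certificate of Odd, marked in any way, is an upper witness of base $1$, on which $\cp_1\leq d+1$.
	We can thus return $\set{v\mid x(v)=d+2}$.
	Because $\Gamma\leq\lambda^{s+2}=K^{1+2/s}$, the time is of order
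	\begin{align*}
		m\cdot\Gamma^{2k(s+3)+2\gamma}\cdot n^{2\gamma(1+2/s)}\leq m\cdot(\log d)^{O(s^2k)}\cdot n^{4+14/s}\,.
	\end{align*}
	The rest of the paper proves Lemma~\ref{lem:lift}.

\section{Operations on Instances}\label{sec:operations}

	In this section $I$ is a $P$-instance, $x$ is a $P$-vector, and $z$ is a $Q$-vector.
	To \emph{raise} the value of an edge to $q$ means to replace it by the maximum of $q$ and the old value.

	The first operation removes nodes.
	For a set of nodes $U$, we obtain the instance $I|_x U$ by keeping only the nodes in $U$ with their outgoing edges.
	Every edge $(u,p,v)$ with $u\in U$ and $v\notin U$ becomes dangling, and its value is raised to $x(v)$, unless $p$ is good for $Q$ and $p>x(v)$.

	\begin{lemma}\label{lem:restrict}
		\begin{enumerate}
		\item	If $W$ is a lower witness of level $h$ in $I$, and $x\geq h$ on $W\setminus U$, then $W\cap U$ is a lower witness of level $h$ in $I|_x U$.
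		\item	If $W$ is an upper witness of base $b$ in $I$, and $x<\cp_b$ on $W$, then $W\cap U$ is an upper witness of base $b$ in $I|_x U$.
		\end{enumerate}
	\end{lemma}

	\begin{proof}
		It is enough to consider an inner edge $(u,p,v)$ of $W$ with $u\in U$ and $v\notin U$.
		In Point 1, $p$ is good for $P$ or $p<h\leq x(v)$, so the value is raised to $x(v)\geq h$.
		In Point 2, if $\cp_b(v)\leq\cp_b(u)$, then $x(v)<\cp_b(u)$.
		Otherwise, $v$ is right and $\cp_b(u)<\mu(v)=\cp_b(v)$.
		By ($\star$), $p$ is good for $Q$ and $p\geq\mu(v)>x(v)$, so the value does not change.
	\end{proof}

	The second operation lets $P$ profit from what has already been computed.
	To obtain the $P$-instance $I[x,z]$, for every non-dangling edge $(u,p,v)$ we compute $q=\max(p,x(v),z(v))$, and if $q$ is good for $P$, we raise the value of this edge to $q$.
	All targets are kept.
	The next two lemmas say when this does not harm $Q$, and when it turns a part of a frame of $P$ into a witness.

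	\begin{lemma}\label{lem:sound}
		Let $W$ be an upper witness of base $1$ in $I$, and let $b\geq 1$.
		Suppose that $x<\max(b,\mu)$ on $W$, and that $z(v)\geq\mu(v)$ for all left nodes $v$ with $\mu(v)>b$.
		Then $W$ is an upper witness of base $b$ in $I[x,z]$.
	\end{lemma}

	\begin{proof}
		Suppose that the value of an inner edge $(u,p,v)$ of $W$ is raised to $q\geq\cp_b(u)$.
		Because $q$ is good for $P$, it equals $x(v)$ or $p$.
		We claim that $q<\mu(v)$.
		If $q=x(v)$, this follows from $b\leq q<\max(b,\mu(v))$.
		If $q=p$, then $v<u$ and $p<\max(\mu(u),\mu(v))$, because the edge respects a $Q$-tree.
		For a right node $u$ we have $p\geq\cp_b(u)\geq\mu(u)$, and for a left node $u$ we have $\mu(v)\geq\mu(u)$; in both cases the claim follows.

		Thus $\mu(v)>q\geq\cp_b(u)\geq b$.
		If $v$ is left, then $z(v)\geq\mu(v)>q$.
		If $v$ is right, then $p\geq\mu(v)>q$ by ($\star$).
		Both contradict the definition of $q$.
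	\end{proof}

	\begin{lemma}\label{lem:complete}
		Let $W$ be a marked frame of $P$ in $I$, and let $f$ be a positive level of $P$.
		Divide the sequence of legs of $W$ into three consecutive, possibly empty, parts $W^-,X,W^+$.
		Suppose that
		\begin{enumerate}
		\item	$\mu\leq f$ on $X$, and every edge of $W$ that starts in $X$ is inner in $W$ or has value at least $f$,
		\item	$x\geq\max(f,\mu)$ on $W^-$,
		\item	$\mu=f$ on $X$, or $\mu\geq f$ on $W^+$, and
		\item	$z<\max(f,\mu)$ on $W$.
		\end{enumerate}
		Then $X$, with the inherited mark, is a lower witness of level $f$ in $I[x,z]$.
	\end{lemma}

	\begin{proof}
		By~\eqref{eq:legs}, the heights in $X$ are at most $f$.
		It remains to consider an inner edge $(u,p,v)$ of $W$ with $u\in X$ and $v\notin X$.
		If $v\in W^-$, then $x(v)\geq\max(f,\mu(v))>z(v)$; moreover, if $p$ is good for $Q$, then $p<\max(\mu(u),\mu(v))\leq x(v)$.
		If $v\in W^+$, then $p$ is good for $P$, and $p\geq\max(\mu(u),\mu(v))\geq\max(f,\mu(v))>z(v)$.
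		In both cases $\max(p,x(v),z(v))$ is good for $P$ and at least $f$.
	\end{proof}

	The third operation exchanges the roles of the players.
	For a positive level $y$ of $P$, we obtain the $Q$-instance $\sw(I,y)$ as follows.
	Edges of value at least $y$ become dangling and get value $0$.
	Dangling edges of value smaller than $y$ get value $\top_Q$.
	The remaining edges keep their targets and get value $0$.

	\begin{lemma}\label{lem:switch}
		\begin{enumerate}
		\item	A marked lower witness of level $h\geq y$ in $I$ is an upper witness of base $1$ in $\sw(I,y)$.
		\item	If $W$ is an upper witness of base $1$ in $I$, and $\cp_1(u)\leq y$, then in $\sw(I,y)$ every edge of $W$ that starts in $u$ is inner or has value $\top_Q$.
		\end{enumerate}
	\end{lemma}

	\begin{proof}
		In Point 1, the edges of the witness that have value smaller than $y$ are inner, and the others become dangling; all of them get value $0$.
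		In Point 2, the edges in question have value smaller than $y$ in $I$, and each of them is inner or dangling.
	\end{proof}

	Finally, we obtain the $P$-instance $\tr(I,y)$ by removing the targets of all edges whose priority is good for $Q$ and greater than $y$.
	Values do not change.

	\begin{lemma}\label{lem:trim}
		\begin{enumerate}
		\item	A lower witness of level $h\leq y$ in $I$ is a lower witness of level $h$ in $\tr(I,y)$.
		\item	An upper witness of base $1$ in $I$ becomes an upper witness of base $1$ in $\tr(I,y)$ after removing its right nodes $v$ with $\mu(v)>y$.
		\end{enumerate}
	\end{lemma}

	\begin{proof}
		In Point 1, priorities of inner edges that are good for $Q$ are smaller than $h$, so inner edges keep their targets.
		In Point 2, all edges of the witness from the remaining nodes to the removed ones become dangling, by ($\star$).
	\end{proof}

\section{Binary Search with Errors}\label{sec:search}

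	We now show how all nodes can search for their levels at the same time.
	A \emph{window} is an interval $[y,y']$ of positive levels of $P$.
	A \emph{test} is a procedure that takes a $P$-instance and a window, and accepts some nodes of the instance.
	Ideally, it should accept the nodes that deserve a level in the window, and reject those that have to stay below it.
	We allow the second requirement to fail on a few windows.

	The procedure $\Search$ takes a $P$-instance $I$, a number $M\geq 1$, and a test.
	It maintains a $P$-vector $w$, initially $0$.
	Every node \emph{holds} some windows; initially it holds the window of all positive levels.
	The procedure makes $\ceil{\log d}$ rounds, each consisting of the following steps:
	\begin{itemize}
	\item	every window with more than one level is replaced by its two halves, in the same way for all nodes;
	\item	for every window $J$ whose set of holders $U_J$ is nonempty, we run the test on $I|_w U_J$ and $J$; the nodes that are not accepted drop $J$;
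	\item	every node $v$ that still holds at least $M$ windows keeps only the $M$ highest of them,
		and replaces $w(v)$ by $\max(w(v),y)$, where $[y,y']$ is the lowest window that it keeps.
	\end{itemize}
	After the last round all windows are singletons.
	For every node $v$, we return the maximum of $w(v)$ and of the levels in the windows held by $v$.

	In every round a node takes part in at most $2M$ tests.
	Thus, if $I$ has size $N$, the tested instances have total size at most $\lambda MN/2$.
	By keeping the nonempty sets $U_J$ on a sorted list, we spend time $O(\lambda MN)$ outside of the tests.

	\begin{lemma}\label{lem:search}
		\begin{enumerate}
		\item	Let $W$ be a lower witness of level $h$ in $I$.
			Suppose that the test accepts all nodes of $W\cap U_J$ whenever $h\in J$ and $W\cap U_J$ is a lower witness of level $h$ in the tested instance.
			Then the returned vector is at least $h$ on $W$.
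		\item	Let $W$ be an upper witness of base $b$ in $I$.
			Let some windows be called \emph{bad}, so that no singleton is bad, and there are no $M$ pairwise disjoint bad windows.
			Suppose that the test rejects all nodes $v\in W\cap U_J$ with $\cp_b(v)\leq y$
			whenever $J=[y,y']$ is not bad and $W\cap U_J$ is an upper witness of base $b$ in the tested instance.
			Then the returned vector is smaller than $\cp_b$ on $W$.
		\end{enumerate}
	\end{lemma}

	\begin{proof}
		For Point 1, the invariant is that every $v\in W$ holds the window $J$ containing $h$, or satisfies $w(v)\geq h$.
		By Lemma~\ref{lem:restrict}, the test for $J$ then accepts all nodes of $W\cap U_J$.
		If a node $v$ drops $J$ in the third step, all windows that it keeps are higher than $J$, so $w(v)>h$.

		For Point 2, the invariant is that $w<\cp_b$ on $W$.
		By Lemma~\ref{lem:restrict}, $W\cap U_J$ is then an upper witness of base $b$ in every tested instance.
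		If a node $v\in W$ keeps $M$ windows in the third step, one of them is not bad.
		Because $v$ was accepted there, $\cp_b(v)$ exceeds the lower end of this window, and thus also the lower end of the lowest window kept.
		Likewise, $\cp_b(v)$ exceeds the level in every singleton held by $v$ at the end.
	\end{proof}

\section{The Lifting Procedure}\label{sec:lift}

	In this section we define $\Lift(I;i,\kappa;j,\kappa')$, and we prove Points 1 and 2 of Lemma~\ref{lem:lift}, by induction on $i+j$.

	If $\kappa\leq 0$, Point 1 concerns only the empty witness, and we return $0$.
	Otherwise, if $i=1$, Point 1 concerns only single nodes.
	Let the \emph{score} of an edge be $\top_P$ if it is a non-dangling loop with a priority good for $P$, and its value otherwise.
	For a node of $P$ we return the greatest score of its outgoing edges, and for a node of $Q$ the least one.
	All edges of a one-node lower witness of level $h$ have score at least $h$, which gives Point 1.
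	For every edge of an upper witness the score equals the value, which gives Point 2.

	From now on $i\geq 2$ and $\kappa\geq 1$.
	For the player $P$ to whom $I$ belongs, and for her opponent $Q$, we put
	\begin{align*}
		r_P=i-1\,,\qquad\kappa_P=\kappa\,,\qquad r_Q=j\,,\qquad\kappa_Q=\kappa'\,.
	\end{align*}
	These numbers are now attached to the two players.
	The auxiliary procedures below treat the players symmetrically, so in their descriptions $P$ is again any of the players.

	A marked frame of $P$ is \emph{small} if it has fewer than $K^{\kappa_P}$ nodes and its legs have Strahler number at most $r_P$.
	In the auxiliary procedures each player has a vector and a \emph{counter}; we write $x,\alpha$ for those of $P$, and $z,\beta$ for those of $Q$.
	A leg of a marked frame of $P$ is \emph{settled} if $x\geq\mu$ on it.
	The \emph{debt} of a union of legs is the total number of nodes in its unsettled legs.
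	The \emph{budget} of $P$ is $K^{\kappa_P-\alpha}$.
	Notice that a subset of a small frame is small, and that its debt is not larger than the debt of the frame.

	For a $P$-instance $I'$ we abbreviate
	\begin{align*}
		\Leg(I',\alpha)=\Lift(I';r_P,\kappa_P-\alpha;r_Q,\kappa_Q)\,.
	\end{align*}
	Because $r_P+r_Q=i+j-1$, the induction assumption applies to these calls.
	It covers all legs of small frames of $P$ that have fewer nodes than her budget, and all small frames of $Q$.

\subparagraph{Left Legs.}

	The procedure $\Descend$ settles the left legs of both players, from the highest to the lowest.
	It works with a fixed $P$-instance $I_P$ and a fixed $Q$-instance $I_Q$ on the same nodes, and it returns a vector for each player.
	The call $\Descend(x,\alpha;z,\beta)$ proceeds as follows.
	\begin{itemize}
	\item	If $\alpha\geq\kappa_P$ and $\beta\geq\kappa_Q$, return $(x,z)$.
	\item	Otherwise, name the players so that $\alpha\leq\beta$, and repeat $K-1$ times:
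		\begin{align*}
			(x,z')&:=\Descend(x,\alpha+1;z,\beta)\,,\\
			x&:=\max\big(x,\Leg(I_P[x,z'],\alpha)\big)\,.
		\end{align*}
		Then return $\Descend(x,\alpha+1;z,\beta)$.
	\end{itemize}
	Notice that $z'$ is forgotten after every iteration, and that the returned vectors are not smaller than the given ones.

	\begin{lemma}\label{lem:descend}
		Let $W$ be a small frame of any of the players, such that
		\begin{enumerate}
		\item	in the opponent's instance, $W$ is an upper witness of base $1$, and
		\item	in her own instance, every edge of $W$ that starts in a left node $u$ is inner or has value at least $\mu(u)$.
		\end{enumerate}
		Let $X$ be the union of an initial sequence of left legs, and let $b\geq 1$ be such that $\mu\geq b$ on $X$, and $\mu\leq b$ on the other left nodes.
		Suppose that, when $\Descend$ is called, the debt of $X$ is below her budget, and the opponent's vector is smaller than $\max(b,\mu)$ on $W$.
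		Then, for the returned vectors, all legs in $X$ are settled, and the opponent's vector is still smaller than $\max(b,\mu)$ on $W$.
	\end{lemma}

	\begin{proof}
		We use induction on the recursion.
		If both budgets are at most $1$, the debt is $0$, and there is nothing to prove.
		Otherwise, let the players be named as in the procedure.

		Suppose first that $W$ is a frame of $Q$.
		We show that $x<\max(b,\mu)$ on $W$ all the time.
		If this holds before an iteration, then the recursive call preserves it, and returns a vector $z'$ that settles $X$.
		All left nodes with $\mu>b$ belong to $X$, so by Lemma~\ref{lem:sound}, $W$ is an upper witness of base $b$ in $I_P[x,z']$.
		Thus the result of $\Leg$ is smaller than $\cp_b\leq\max(b,\mu)$ on $W$.
		The induction assumption for the last recursive call gives the thesis.

		Suppose now that $W$ is a frame of $P$, and let $a=K^{\kappa_P-\alpha-1}$.
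		The debt of $X$ is initially below $Ka$, and it never grows.
		Consider an iteration that starts with debt at least $a$.
		Let $B$ be the first leg such that the legs up to and including $B$ have debt at least $a$, and let $f\geq b$ be the value of $\mu$ on $B$.
		The leg $B$ is unsettled, so $|B|<Ka$.
		We apply the induction assumption with the legs before $B$ as $X$, and with $f$ as $b$.
		It says that after the recursive call these legs are settled, and $z'<\max(f,\mu)$ on $W$.
		By Lemma~\ref{lem:complete}, $B$ is a lower witness of level $f$ in $I_P[x,z']$, so the call to $\Leg$ settles it.
		The iteration thus decreases the debt by at least $a$.
		After $K-1$ iterations the debt is below $a$, and the induction assumption for the last recursive call gives the thesis.
	\end{proof}

\subparagraph{Right Legs.}

	We say that a small frame is \emph{ready} if all its left legs are settled, its debt is below the budget of its owner, and the opponent's vector is smaller than $\mu$ on it.
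	Subsets of ready frames are ready.

	Right legs are treated from the lowest to the highest, and they are more difficult than left legs.
	Before a right leg can be settled, all earlier nodes have to be lifted to its height, and in order to do this safely we have to settle the opponent's legs below that height.
	The height is unknown, and this is where we need $\Search$.

	The procedure $\Ascend(I;x,\alpha;z,\beta)$ takes a $P$-instance $I$, and returns a $P$-vector.
	There are three cases.
	\begin{itemize}
	\item	\emph{Final case}: $\alpha\geq\kappa_P$ and $\beta\geq\kappa_Q$.
		Return $\top_P$ for the nodes $v$ with $x(v)>z(v)$, and $0$ for the other nodes.
	\item	\emph{Iterating case}: the final case does not apply, and $\floor{\alpha/s}\leq\floor{\beta/s}$.
		Repeat $K-1$ times:
		\begin{align*}
			x&:=\max\big(x,\Ascend(I[x,z];x,\alpha+1;z,\beta)\big)\,,\\
			x&:=\max\big(x,\Leg(I[x,z],\alpha)\big)\,.
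		\end{align*}
		Then return $\Ascend(I;x,\alpha+1;z,\beta)$.
	\item	\emph{Searching case}: the final case does not apply, and $\floor{\alpha/s}>\floor{\beta/s}$.
		Return the result of $\Search$ for $I$, for $M=K$, and for the following test.
		Given an instance $I'$ and a window $[y,y']$, restrict $x$ and $z$ to the nodes of $I'$, compute
		\begin{align*}
			z'&:=\max\big(z,\Ascend(\sw(I',y)[z,x];z,\beta;x,\alpha)\big)\,,\\
			x'&:=\Ascend(\tr(I',y');x,\alpha;z',\beta+1)\,,
		\end{align*}
		and accept the nodes $v$ with $x'(v)\geq y$.
	\end{itemize}
	The first call in the test is made for a $Q$-instance; we call it an \emph{exchange}.
	It is the only recursive call that does not increase a counter, and it always falls into the iterating case.
	A counter is increased only when its quotient by $s$ is not larger than that of the other counter.
	Starting from $\alpha=\beta=0$, we thus always have $|\alpha-\beta|\leq s$, and the recursion is finite.

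	\begin{lemma}\label{lem:ascend}
		The vector returned by $\Ascend(I;x,\alpha;z,\beta)$ is
		\begin{enumerate}
		\item	at least $h$ on every ready lower witness of level $h$ in $I$, and
		\item	smaller than $\cp_1$ on every ready upper witness of base $1$ in $I$.
		\end{enumerate}
	\end{lemma}

	\begin{proof}
		We prove both points together, by induction on the recursion.
		Let $W$ be the considered witness.

		In the final case, the debt of $W$ is $0$.
		We thus have $x\geq\mu>z$ on $W$ in Point 1, and $z\geq\mu>x$ on $W$ in Point 2, as needed.

		\emph{Iterating case, Point 1.}
		Let $a=K^{\kappa_P-\alpha-1}$.
		As in the proof of Lemma~\ref{lem:descend}, it is enough to show that an iteration that starts with debt at least $a$ decreases it by at least $a$;
		then $W$ is ready for the last recursive call.
		Let $B$ be the first leg such that the legs up to and including $B$ have debt at least $a$.
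		It is an unsettled right leg, with $|B|<Ka$.
		Let $f\leq h$ be the value of $\mu$ on $B$, and let $X$ consist of the left nodes with $\mu\leq f$ and of the right nodes before $B$.
		The remaining left nodes have $x\geq\mu>f$, and the remaining right nodes have $\mu\geq f$.
		By Lemma~\ref{lem:complete}, $X$ is a lower witness of level $f$ in $I[x,z]$.
		Its debt is below $a$, so it is ready for the recursive call, after which $x\geq f$ on $X$.

		At this moment $x\geq\max(f,\mu)$ on all nodes before $B$.
		By Lemma~\ref{lem:complete} again, $B$ is a lower witness of level $f$ in $I[x,z]$, for the new $x$.
		The call to $\Leg$ settles it, so all legs up to and including $B$ are now settled.

		\emph{Iterating case, Point 2.}
		As long as $x<\mu$ on $W$, the frame $W$ is ready, and by Lemma~\ref{lem:sound} it is an upper witness of base $1$ in $I[x,z]$.
		Both calls in an iteration then return vectors smaller than $\cp_1\leq\mu$ on $W$.
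		The inequality $x<\mu$ is thus preserved, and $W$ is ready for the last recursive call.

		\emph{Searching case, Point 1.}
		We use Point 1 of Lemma~\ref{lem:search}.
		Consider a test with $y\leq h\leq y'$, in which the part $W'$ of $W$ contained in $I'$ is a lower witness of level $h$.
		By Lemmas~\ref{lem:switch} and~\ref{lem:sound}, $W'$ is an upper witness of base $1$ in $\sw(I',y)[z,x]$.
		It is ready, so Point 2 of the induction assumption gives $z'<\mu$ on $W'$.
		Thus $W'$ is ready also for the second call, where it is a lower witness of level $h$ by Lemma~\ref{lem:trim}.
		We obtain $x'\geq h\geq y$ on $W'$, so all nodes of $W'$ are accepted.

		\emph{Searching case, Point 2.}
		Call a window $[y,y']$ bad if the legs of $W$ with $y<\mu<y'$ have debt at least $K^{\kappa_Q-\beta-1}$, with respect to $z$.
		No singleton is bad, and since the debt of $W$ is below $K^{\kappa_Q-\beta}$, there are no $K$ pairwise disjoint bad windows.
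		We use Point 2 of Lemma~\ref{lem:search}.
		Consider a test for a window $[y,y']$ that is not bad, in which the part $W'$ of $W$ contained in $I'$ is an upper witness of base $1$.
		Notice that $\mu$ never equals $y$ or $y'$, because its values are good for $Q$.

		Let $X=\set{v\in W'\mid\mu(v)<y}$.
		We claim that $z'$ settles all legs in $X$.
		If $X$ is nonempty, then $f=y-1$ is a positive level of $Q$.
		By Lemma~\ref{lem:switch}, in $\sw(I',y)$ all edges of $W'$ that start in $X$ are inner or have value $\top_Q$.
		The nodes before $X$ are left, and have $z\geq\mu>f$; the nodes after $X$ have $\mu>f$; and $x<\mu$ on $W'$.
		By Lemma~\ref{lem:complete}, used for the player $Q$, the frame $X$ is a lower witness of level $f$ in $\sw(I',y)[z,x]$.
		It is ready, so Point 1 of the induction assumption gives $z'\geq f\geq\mu$ on $X$, as claimed.

		Let $W''$ be $W'$ without the right nodes with $\mu>y'$.
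		By Lemma~\ref{lem:trim}, it is an upper witness of base $1$ in $\tr(I',y')$.
		All its legs that are not settled by $z'$ have $y<\mu<y'$.
		Because the window is not bad, $W''$ is ready for the second call, so $x'<\cp_1$ on $W''$.
		All nodes $v\in W'$ with $\cp_1(v)\leq y$ belong to $W''$, and so they are rejected.
	\end{proof}

\subparagraph{The Whole Procedure.}

	We come back to the call $\Lift(I;i,\kappa;j,\kappa')$ for a $P$-instance $I$.
	It returns the result of $\Search$ for $I$, for $M=1$, and for the following test.
	Given an instance $I'$ and a window $[y,y']$,
	\begin{itemize}
	\item	let $I_P$ be $I'$ with all values smaller than $y$ replaced by $0$, and let $I_Q=\sw(I_P,y)$;
	\item	compute $(x,z)$ by calling $\Descend$ for these two instances, with both vectors and both counters equal to $0$;
	\item	accept the nodes on which $\Ascend(I_P;x,0;z,0)$ is at least $y$.
	\end{itemize}

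	For Point 1 of Lemma~\ref{lem:lift}, take a lower witness $W$ of level $h$ as specified there.
	By Lemma~\ref{lem:mark}, we can mark it so that it is small.
	Consider a test with $y\leq h$, in which the part $W'$ of $W$ contained in $I'$ is a lower witness of level $h$.
	It is such a witness in $I_P$ as well, and by Lemma~\ref{lem:switch} it is an upper witness of base $1$ in $I_Q$.
	We can thus apply Lemma~\ref{lem:descend}, with all left nodes as $X$, and with $b=1$.
	It shows that $W'$ is ready for the call to $\Ascend$.
	By Lemma~\ref{lem:ascend} all nodes of $W'$ are accepted, and we conclude by Lemma~\ref{lem:search}.

	For Point 2, take an upper witness $W$ of base $b$ as specified there; it is small.
	We declare no window bad.
	Consider a test in which the part $W'$ of $W$ contained in $I'$ is an upper witness of base $b$.
	We have to show that its nodes $v$ with $\cp_b(v)\leq y$ are rejected, so we may assume that $b\leq y$.
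	If an edge of $W'$ starting in $u$ has a nonzero value in $I_P$, this value is at least $b$ and smaller than $\cp_b(u)$; then $u$ is right, and the value is smaller than $\mu(u)$.
	Thus $W'$ is an upper witness of base $1$ in $I_P$.
	By Lemma~\ref{lem:switch}, in $I_Q$ its edges that start in left nodes are inner or have value $\top_Q$.
	Lemma~\ref{lem:descend} shows again that $W'$ is ready, and by Lemma~\ref{lem:ascend} the result of $\Ascend$ is smaller than $\cp_1\leq\cp_b$ on $W'$.
	The required nodes are thus rejected, and we conclude by Lemma~\ref{lem:search}.

\section{Running Time}\label{sec:time}

	It remains to prove the time bound from Lemma~\ref{lem:lift}.
	Let $e=(s+3)(i+j)+\gamma(\kappa+\kappa')$.
	We show by induction on $i+j$ that for $\kappa\geq 1$ the time is at most $CN\Gamma^e$, where $C$ is a large enough absolute constant.
	For $i=1$ the time is $O(N)$, so let $i\geq 2$.

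	Consider the calls to $\Descend$ and $\Ascend$ made by our call to $\Lift$, without looking inside of the calls to $\Leg$.
	Those made directly by the test of $\Lift$ have \emph{depth} $0$, and their instances have total size at most $\lambda N$.
	A call on an instance of size $N'$ makes recursive calls on instances of total size at most $\lambda KN'=(\Gamma/2)\cdot N'$.
	The same bound holds for its calls to $\Leg$, and, up to a constant factor, for the time of its other operations.
	Thus the calls to $\Leg$ made at depth $t$ concern instances of total size at most $(\Gamma/2)^{t+2}N$, and the other operations at this depth take time $O((\Gamma/2)^{t+2}N)$.

	Next, we relate the depth to the counters.
	The depth of a call equals $\alpha+\beta$ plus the number of exchanges on the way to it.
	An exchange happens only when the player to whom the instance belongs has a strictly larger quotient of her counter by $s$ than the opponent,
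	and after the exchange the instance belongs to the opponent.
	It follows that $\floor{\max(\alpha,\beta)/s}$ is positive at the first exchange, and grows between any two consecutive exchanges.
	There are thus at most $\max(\alpha,\beta)/s$ of them.
	In both procedures $|\alpha-\beta|\leq s$, so if $\alpha$ is any of the two counters of a call at depth $t$, then
	\begin{align}
		t\leq(2\alpha+s)+(\alpha+s)/s=\gamma\alpha+s+1\,.\label{eq:depth}
	\end{align}

	The recursion continues only while one of the budgets exceeds $1$, so in every call one of the counters is at most $\kappa+\kappa'$.
	By~\eqref{eq:depth}, all operations outside of the calls to $\Leg$ take time $O(N\Gamma^{\gamma(\kappa+\kappa')+s+3})$.
	This also covers the calls to $\Leg$ with $\kappa_P-\alpha\leq 0$, which return at once.
	For a large enough $C$, this time is at most $CN\Gamma^e/2$.

	In every other call $\Leg(I',\alpha)$, the sum $i+j$ is decreased by $1$, and the sum $\kappa+\kappa'$ is decreased by $\alpha$.
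	If the call is made at depth $t$, then by~\eqref{eq:depth} its exponent is
	\begin{align*}
		e-(s+3)-\gamma\alpha\leq e-t-2\,.
	\end{align*}
	By the induction assumption, these calls together take time at most
	\begin{align*}
		\sum_{t\geq 0}(\Gamma/2)^{t+2}N\cdot C\,\Gamma^{e-t-2}=CN\Gamma^e/2\,.
	\end{align*}
	This completes the proofs of Lemma~\ref{lem:lift} and Theorem~\ref{thm:main}.

	\begin{remark}\label{rem:limits}
		The lower bound of Czerwiński et al.~\cite{lower-bound} does not apply to our algorithm,
		because the windows in which a node is tested depend on the results of earlier tests.
		No automaton and no universal tree is fixed in advance.

		This has a price.
		The algorithms with registers~\cite{Lehtinen,another-view,strahler} declare a win for the player holding the registers only when they have found a winning strategy for her.
		Our algorithm declares a win when it has excluded all certificates of the opponent with Strahler number at most $k$.
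		For this reason it needs the bound $k$ for both players, and it does not notice when the given $k$ is too small.

		The choice $k=1+\floor{\log n}$ is always safe, and it gives time $m\cdot n^{O(\log\log d)}$.
		The expensive trees are those close to complete binary trees, where a polylogarithmic factor is paid each time the size of a leg is only halved.
		We do not know whether the searches on consecutive levels of such trees can share enough work to give a small exponent for all parity games.
	\end{remark}

\end{document}
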